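\documentclass[aps,prd,preprint,groupedaddress]{revtex4}

\usepackage{amsmath,amsfonts}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent{\bf Proof} }{\hfill\rule{6pt}{6pt}\par\medskip}

\begin{document}

\title{Equal masses and supersymmetry at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Massless field theories have exact periodic waves with a massive dispersion relation. For massless electrodynamics with a quartic charged scalar and a Yukawa coupling, we prove that the fermion can share the mass of every such wave if and only if the model is the $\mathcal N=1$ supersymmetric one. The result is classical and involves no limit in the couplings. It fixes the quartic coupling, the Yukawa coupling and the fermion charges. We obtain the same equivalence for any number of flavors, for a scalar in any representation of any simple gauge group, for the Wess-Zumino model, and for Yang-Mills theory with no more fermions than gauge bosons. The massless standard model lacks the property, and an extension that has it must contain a weak triplet of fermions with zero hypercharge.
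\end{abstract}

\maketitle

\section{Introduction}

In the standard model, masses come from a scalar field with a constant background value \cite{higgs}. A massless theory can also display a mass through a background that oscillates. Yang-Mills theory and the quartic scalar theory have exact solutions that are periodic functions of $p\cdot x$ with $p^2>0$ \cite{bms,fra1}.

Frasca \cite{fra2} proposed that this mechanism implies supersymmetry. He coupled a quartic scalar to a photon and a Dirac field and expanded around an elliptic wave for self-coupling $\lambda\to\infty$. He argued that the three fields get the same mass, with gauge and Yukawa couplings $e^2=3\lambda$ and $g^2=\lambda/2$. No supersymmetry transformation was exhibited, and these values are not the supersymmetric ones. His later study of the Wess-Zumino model found equal masses at small coupling and reached no conclusion at large coupling \cite{fra3}.

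Much is known about fields on an elliptic wave. Bosons obey Lam\'e equations \cite{gkls}, fermion production is treated in \cite{gk}, and the Dirac operators with finitely many bands are identified in \cite{blot}. Recent work resolves the polarizations of gauge fields \cite{ki,khan}. The finite-band conditions select infinite sequences of couplings and do not single out supersymmetry. It is also well known that supersymmetry produces a solution of the Dirac equation from any bosonic solution \cite{zum,hm}. We know of no earlier proof of a converse for massive waves.

Our aim is to prove that converse, at all finite values of the couplings. We ask that the fermion be able to share the mass of {\sl every} massive wave. For the fields of \cite{fra2}, this holds exactly when $\lambda=e^2$, $g^2=2e^2$ and one chirality of the fermion is neutral. These conditions define supersymmetric electrodynamics with one chiral multiplet. The strategy is modeled on Bertrand's theorem \cite{ber,arn}, where the closure of all bounded orbits fixes the law of force.

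In sec.~\ref{sec1} we define the equal mass property and build the waves that test it. In sec.~\ref{sec2} we prove the theorem for electrodynamics and extend it to other models with scalars. Yang-Mills theory and the standard model are treated in sec.~\ref{sec3}, and sec.~\ref{sec4} contains the conclusions.

\section{Mechanism of mass generation\label{sec1}}

A {\sl massive wave} is a nonconstant solution of the bosonic field equations, in the gauge $p\cdot A=0$, that depends only on $p\cdot x$ and has least period $2\pi$ in this variable, with $p^2>0$. It is a Fourier series in $e^{ip\cdot x}$ and, as in \cite{fra1,fra2}, we read its mass $\sqrt{p^2}$ from the dispersion relation. A theory has the {\sl equal mass property} if, on every massive wave, its Dirac equation has a nonconstant solution that is a $2\pi$-periodic function of $p\cdot x$. When such a spinor is multiplied by one real anticommuting constant, all its bilinears vanish. Together with the wave it then solves the full field equations exactly.

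We work in the rest frame, where the fields depend only on $t$. To disprove the property it is enough to find a wave, and any period of it, such that all spinor solutions with that period are constant. The real elliptic wave $\phi\propto{\rm sn}(\mu t,i)$ of \cite{fra2} cannot do this. On it $\psi(t)=\exp(-ig\gamma^0\int_0^t\phi)\psi(0)$, which is periodic for every $g$ because $\phi$ has zero mean. We need waves that rotate.

The gauge theories below reduce to
\begin{gather}
\ddot X=-|{\bf Y}|^2X-\kappa X^3,\qquad \ddot{\bf Y}=-X^2{\bf Y},\label{eq:bos}\\
i\dot\psi=\left(\sigma\cdot{\bf Y}\,Q+XM\right)\psi.\label{eq:fer}
\end{gather}
Here $X$ and $\kappa$ are real, ${\bf Y}\in\mathbb R^3$ and $\psi\in\mathbb C^2\otimes\mathbb C^d$. The Pauli matrices act on the first factor and the Hermitian charge matrix $Q$ on the second. The matrix $M$ is Hermitian and commutes with $\sigma_3$. Our test waves have $Y_3=0$, and we write $Y_1+iY_2=Re^{i\vartheta}$.

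Put $K=\sigma_1Q$ and let $\Pi$ be the projector on $\ker K$. Let $M_1$ be the part of $M$ that joins eigenspaces of $K$ whose eigenvalues differ by $\pm1$. Eq.~(\ref{eq:fer}) will split into blocks of three kinds. A block is {\sl trivial} if $Q=M=0$, and then all its solutions are constant. It is {\sl inert} if $\Pi=M_1=0$. It is {\sl resonant with strength} $h>0$ if, for some orthonormal $e_0,e_1\in\mathbb C^d$,
\begin{equation}
\Pi=1\otimes e_0e_0^\dagger,\qquad M_1=h\,\Sigma\otimes(e_1e_0^\dagger+e_0e_1^\dagger),\qquad \Sigma=1\ \hbox{or}\ \sigma_3 .
\end{equation}

\subsection{Rotating waves}

When $R$ is large, $X$ oscillates rapidly and ${\bf Y}$ moves slowly in a linear potential. This separation of scales is familiar from the quantum mechanics of flat directions \cite{sim,smi}. Introduce a large number $N$ and set
\begin{equation}
\label{eq:var}
R=Nr,\quad X=\sqrt{\frac{2I}{r}}\cos\theta,\quad \dot X=-N\sqrt{2Ir}\sin\theta,\quad
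\psi=e^{-i\vartheta\sigma_3/2}e^{-i\theta K}\xi .
\end{equation}
The quantity $J=r^2\dot\vartheta$ is conserved. The number $N$ labels solutions, and the couplings stay fixed.

\begin{lemma}
\label{lem1}
Let $N\to\infty$ with $\theta(0)=\vartheta(0)=\dot r(0)=0$, with $I(0),r(0)\to1$, and with $J$ tending to a positive limit. On bounded time intervals, $r,\dot r,\vartheta$ converge uniformly to those of a solution $Z=re^{i\vartheta}$ of $\ddot Z=-Z/|Z|$, and $\theta/N\to\int_0^tr\,dt$. The propagator of $\xi$ converges to that of
\begin{equation}
\label{eq:av}
i\dot\xi=\left(\frac{M_1}{\sqrt{2r}}-\frac{\dot\vartheta}{2}\sigma_3\Pi\right)\xi .
\end{equation}
The convergence is locally uniform in $J$.
\end{lemma}

\begin{proof}
While $(r,\dot r,I)$ stays in a compact set with $r,I>0$, substitution gives
\begin{gather*}
\dot\theta=Nr-\frac{\dot r}{2r}\sin2\theta+O(N^{-1}),\qquad
\dot I=\frac{I\dot r}{r}\cos2\theta+O(N^{-1}),\\
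\ddot r=\frac{J^2}{r^3}-I(1+\cos2\theta),\\
i\dot\xi=\Big[(Nr-\dot\theta)K+Xe^{i\theta K}Me^{-i\theta K}-\frac{\dot\vartheta}{2}e^{2i\theta K}\sigma_3\Big]\xi .
\end{gather*}
In the last line we used $\sigma_3K=-K\sigma_3$. Up to $O(N^{-1})$, the right sides of the last three equations are finite sums of terms $fe^{is\theta}$, with $s$ a real constant and $f,\dot f$ bounded uniformly in $N$. For $s\ne0$ an integration by parts gives
\[
\int fe^{is\theta}dt=\int\frac{f}{isNr}\,d(e^{is\theta})+O(N^{-1})=O(N^{-1}).
\]
The terms with $s=0$ give $\dot I=0$, $\ddot r=J^2/r^3-I$ and eq.~(\ref{eq:av}). Gronwall's inequality now yields the convergence. It also keeps the solution in a compact neighborhood of the limiting orbit, which avoids $r=0$ because $J>0$.
\end{proof}

We shall need the central motions
\begin{equation}
\label{eq:Z}
\ddot Z=-|Z|^nZ,\qquad n=-1\ \hbox{or}\ 2,
\end{equation}
with $r(0)=1$, $\dot r(0)=\vartheta(0)=0$ and $J=(1-\varepsilon)^{(n+4)/2}$, where $0\le\varepsilon<1$. For $\varepsilon=0$ this is the circle $Z=e^{it}$, and near it
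\begin{equation}
\label{eq:r}
r=1-\varepsilon+\varepsilon\cos\omega t+O(\varepsilon^2),\qquad \omega=\sqrt{n+4}.
\end{equation}
Let $\Theta(\varepsilon)$ be the increase of $\vartheta$ in one period of $r$. That period is a simple zero of $\dot r/\varepsilon$, so it and $\Theta$ are analytic on $[0,1)$, with $\Theta(0)=2\pi/\omega$. As $\varepsilon\to1$ the orbit tends to a segment that crosses the origin at nonzero speed, and $\Theta\to\pi$ (see \cite{arn}, \S8). Thus $\Theta$ is not constant. We call an orbit {\sl admissible} if $\varepsilon>0$, $\Theta'(\varepsilon)\ne0$ and $\Theta(\varepsilon)=2\pi l/q$, with $l,q$ positive integers and $l$ odd. We take its period to be $q$ radial periods. The circle also counts as admissible, with period $2\pi$ and $l=q=1$.

\begin{lemma}
\label{lem2}
(a) For every small $\Omega>0$, eqs.~(\ref{eq:bos}) have a solution with $X,R,\dot\vartheta$ even and $2\pi$-periodic, such that $\dot\vartheta$ has mean $\Omega$ and, in the $C^1$ norm,
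\begin{equation}
\label{eq:circ}
X=\sqrt2\,\Omega\cos t+O(\Omega^3),\qquad R=1+O(\Omega^2),\qquad \dot\vartheta=\Omega+O(\Omega^3).
\end{equation}
(b) Let $Z$ be admissible with $n=-1$. For all large integers $k$ there is a periodic solution of eqs.~(\ref{eq:bos}) in a period of which $\vartheta$ increases by $2\pi l$ and $\theta$ by $2\pi kq$. As $k\to\infty$ these solutions converge to $Z$ in the sense of Lemma~\ref{lem1}, and these periods converge to that of $Z$.
\end{lemma}

\begin{proof}
(a) Put $X=\sqrt2\,su$, $R=1+s^2\varrho$ and $\dot\vartheta=sj/R^2$. Then
\[
\ddot u+u=-s^2(2\varrho+s^2\varrho^2+2\kappa u^2)u,\qquad \ddot\varrho=j^2R^{-3}-2u^2R .
\]
Start from $u=1$, $\varrho=\varrho_0$, $\dot u=\dot\varrho=0$. The quantities $\dot\varrho(\pi/2)$ and $u(\pi/2)/s^2$ are analytic in $(j,\varrho_0,s^2)$. At $s=0$ the first is $\pi(j^2-1)/2$. The second is $-2\int_0^{\pi/2}(\varrho+\kappa\cos^2t)\cos^2t\,dt$, which is affine in $\varrho_0$ with slope $-\pi/2$. By the implicit function theorem both vanish for suitable $j=1+O(s^2)$ and $\varrho_0$, analytic in $s^2$. By time reversal, $\varrho$ is then even about $0$ and $\pi/2$, while $u$ is even about $0$ and odd about $\pi/2$. This gives the periodicity. The mean of $\dot\vartheta$ is $\Omega=s+O(s^3)$, which can replace $s$ as the parameter.

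(b) For the circle, take $N=k$ and $\Omega=1/N$ in (a). Then apply the scaling symmetry $(X,{\bf Y})(t)\to N(X,{\bf Y})(Nt)$.

For a noncircular orbit, start with $r=I=1$, $\dot r=\theta=\vartheta=0$ and $J=J(\varepsilon)$, and put $N=k\pi/s$. Let $t_*$ be the time at which the increasing function $\theta$ reaches $k\pi$. Consider the continuous map
\[
(s,\varepsilon)\mapsto\big(\dot r(t_*),\ \vartheta(t_*)-\pi l/q\big).
\]
By Lemma~\ref{lem1} it converges locally uniformly to the same map for eq.~(\ref{eq:Z}), with $t_*$ defined by $\int_0^{t_*}r\,dt=s$. The limit vanishes at the first pericenter of the given orbit. Its Jacobian there is $\ddot r\,\Theta'/(2r)\neq0$. By the stability of the Brouwer degree, the exact maps have zeros converging to this one. At such a zero $\dot X=\dot r=0$ at both $t=0$ and $t=t_*$. So $X$ and $r$ are even about both times and have period $2t_*$. In this period $\vartheta$ increases by $2\pi l/q$ and $\theta$ by $2\pi k$. The wave closes after $q$ such periods.
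\end{proof}

\subsection{Spinors on rotating waves}

The slow motion of the spinor will be governed by
\begin{equation}
\label{eq:eta}
\ddot\eta+b\frac{\dot Z}{Z}\dot\eta+c|Z|^n\eta=0,\qquad (n,b)=(-1,\tfrac12)\ \hbox{or}\ (2,-1).
\end{equation}
For $c>0$ let $\alpha$ be the positive root of $\alpha(\alpha+b)=c$.

\begin{lemma}
\label{lem3}
(a) If $2\alpha\notin\mathbb Z$, eq.~(\ref{eq:eta}) has no nonzero $2\pi$-periodic solution on the circle.

(b) Let $c_1,\dots,c_m>0$ be such that $2\alpha_i\in\mathbb Z$ and $\alpha_i\ne1-b$. There is an admissible orbit on which none of the $m$ equations (\ref{eq:eta}) has a nonzero solution with the period of the orbit.
\end{lemma}

\begin{proof}
On the circle the solutions are $e^{i\alpha t}$ and $e^{-i(\alpha+b)t}$. This proves (a).

For (b), fix one value of $c$ and put $u=\dot Z/Z$, so that $\dot u+u^2=-|Z|^n$. The function $\eta=Z^\alpha\exp\int w\,dt$ solves eq.~(\ref{eq:eta}) when
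\begin{equation}
\label{eq:ric}
\dot w+\mu uw+w^2=\gamma\dot u,\qquad \mu=2\alpha+b,\qquad \gamma=\alpha(\alpha+b-1).
\end{equation}
At $\varepsilon=0$ we have $u=i$, and $w=0$ is a solution. The linearization $d/dt+i\mu$ is invertible on functions of period $2\pi/\omega$, because $\mu>0$ is rational and $\omega$ is irrational. So for small $\varepsilon$ there is a solution $w=O(\varepsilon)$ with the period of $r$, analytic in $\varepsilon$.

Let brackets denote the mean over this period. From eq.~(\ref{eq:r}) and $u=\dot r/r+iJ/r^2$ we get, to first order,
\[
u-\langle u\rangle=-\varepsilon(\omega\sin\omega t+2i\cos\omega t)=u_+e^{i\omega t}+u_-e^{-i\omega t},\qquad u_+u_-=\frac{n\varepsilon^2}{4}.
\]
To the same order, $w$ has only these two harmonics, with $w_\pm=\gamma\omega u_\pm/(\omega\pm\mu)$. The mean of eq.~(\ref{eq:ric}) then gives, up to $O(\varepsilon^3)$,
\begin{equation}
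i\mu\langle w\rangle=-\mu(u_+w_-+u_-w_+)-2w_+w_-
=-\frac{n\omega^2\,\gamma(\gamma+\mu)}{2(\omega^2-\mu^2)}\,\varepsilon^2 .
\end{equation}
By hypothesis
\[
\gamma(\gamma+\mu)=c\,(\alpha+1)(\alpha+b-1)\ne0 .
\]
Hence $D(\varepsilon)={\rm Im}\oint w\,dt$ is analytic, vanishes at $\varepsilon=0$, and is not identically zero.

One Floquet multiplier over a radial period has argument $\alpha\Theta+D$. The Wronskian is proportional to $Z^{-b}$, so the other has argument $-(\alpha+b)\Theta-D$. Since $2\alpha$ and $2b$ are integers, a periodic solution on an orbit with $\Theta=2\pi l/q$ requires
\begin{equation}
\label{eq:int}
qD/\pi\in\mathbb Z .
\end{equation}

We finish with a lattice point argument of the kind introduced by Jarn\'\i k \cite{jar}. Take a closed interval of small $\varepsilon>0$ on which $\Theta'\ne0$, and write $D_i/\pi=f_i(x)$ with $x=\Theta/2\pi$. Shrink it so that each $f_i''$ vanishes either identically or nowhere. Suppose that (b) is false. For large $q$, choose $2m+1$ consecutive odd integers $l$ with $l/q$ in the range of $x$. Three of them satisfy eq.~(\ref{eq:int}) for the same $i$. The three points $(l,qf_i(l/q))$ have integer coordinates, and their abscissas differ by at most $4m$. They lie on a graph with second derivative $O(1/q)$, so they span a triangle of area $O(1/q)$. A nondegenerate lattice triangle has area at least $1/2$. The points are therefore collinear, and $f_i''$ has a zero by Rolle's theorem.

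It follows that $f_i(x)=a_1x+a_0$, and $a_0,a_1$ are rational because the graph contains two rational points. By analyticity, $D_i/\pi=a_1\Theta/2\pi+a_0$ holds down to $\varepsilon=0$, where it reads $0=a_1/\omega+a_0$. As $\omega$ is irrational, $a_0=a_1=0$. Then $D_i$ vanishes identically, a contradiction.
\end{proof}

\begin{lemma}
\label{lem4}
Let eq.~(\ref{eq:fer}) be a direct sum of inert and resonant blocks. Suppose that the resonant blocks, if any, all have the same strength $h\ne1$, or that each has $h^2=j(j+1)/2$ for some integer $j\ge2$. Then, for any $\kappa$, eqs.~(\ref{eq:bos}) have a nonconstant periodic solution on which eq.~(\ref{eq:fer}) has no nonzero solution of the same period.
\end{lemma}

\begin{proof}
Use $(n,b)=(-1,\frac12)$ and $c=h^2/2$. Then $2\alpha=j$ is equivalent to $h^2=j(j+1)/2$, and $\alpha=1-b$ is equivalent to $h=1$. So Lemma~\ref{lem3} gives an admissible orbit on which none of the equations (\ref{eq:eta}) has a nonzero periodic solution. If there are no resonant blocks, take the circle.

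Consider the waves of Lemma~\ref{lem2}(b). By Dirichlet's theorem on simultaneous approximation, $e^{-2\pi ikqK}\to1$ along a sequence $k\to\infty$. Since $l$ is odd, $e^{-i\pi l\sigma_3}=-1$. By eq.~(\ref{eq:var}) and Lemma~\ref{lem1}, the monodromy of $\psi$ tends to $-W$, where $W$ is the monodromy of eq.~(\ref{eq:av}). It is enough to show that eq.~(\ref{eq:av}) has no nonzero antiperiodic solution.

On an inert block $W=1$. In a resonant block only the components along $e_0$ and $e_1$ evolve. For $\sigma_3=1$ they obey
\[
i\dot\xi_1=\frac{h}{\sqrt{2r}}\,\xi_0,\qquad i\dot\xi_0=\frac{h}{\sqrt{2r}}\,\xi_1-\frac{\dot\vartheta}{2}\,\xi_0 .
\]
For $\sigma_3=-1$ they obey the complex conjugate equations, up to the sign of $\xi_0$. The function $\eta=e^{-i\vartheta/2}\xi_0$ satisfies $iZ^{1/2}\dot\eta=h\xi_1/\sqrt2$, and one more derivative gives eq.~(\ref{eq:eta}) with $c=h^2/2$. A nonzero antiperiodic $\xi$ would give a nonzero periodic $\eta$, which we have excluded.
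\end{proof}

\section{Massless quantum electrodynamics\label{sec2}}

We take the fields of \cite{fra2}, with the same normalization of the couplings. The term $\phi\bar\psi\psi$ used there is neither real nor gauge invariant for a charged $\phi$, so we use its consistent form,
\begin{equation}
\label{eq:L}
L=-\frac14F^2+|D\phi|^2-\frac\lambda2|\phi|^4+i\bar\psi\slashed D\psi-g\left(\phi\,\bar\psi_L\psi_R+\phi^*\bar\psi_R\psi_L\right).
\end{equation}
The charges of $\phi,\psi_L,\psi_R$ are $e,\ ae,\ (a-1)e$. We take $e>0$ and, by a choice of phase, $g\geq0$. The real numbers $a$ and $\lambda$ are arbitrary. For
\begin{equation}
\label{eq:susy}
\lambda=e^2,\qquad g^2=2e^2,\qquad a\in\{0,1\},
\end{equation}
this is the Lagrangian of an $\mathcal N=1$ vector multiplet coupled to one chiral multiplet \cite{mar}. The neutral chirality is the photino.

\begin{theorem}[Equal masses]
\label{teo1}
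The model (\ref{eq:L}) has the equal mass property if and only if its parameters have the supersymmetric values (\ref{eq:susy}).
\end{theorem}

\begin{proof}
In the rest frame, Gauss's law reads ${\rm Im}(\phi^*\dot\phi)=0$. The real and imaginary parts of $\phi$ solve the same linear equation and have zero Wronskian, so a constant phase makes $\phi$ real. With $X=\sqrt2e\phi$ and $Y_i=eA_i$, the field equations become eqs.~(\ref{eq:bos}) and (\ref{eq:fer}) for $\psi=(\psi_L,\psi_R)$, with
\begin{equation}
\label{eq:block}
Q=\begin{pmatrix}a&0\\0&1-a\end{pmatrix},\qquad M=h\tau_1,\qquad h=\frac{g}{\sqrt2e},\qquad\kappa=\frac{\lambda}{2e^2}.
\end{equation}
The Pauli matrices $\tau_i$ act on chirality. Conditions (\ref{eq:susy}) are $\kappa=\frac12$, $h=1$ and $a\in\{0,1\}$. Exchanging the two components of $\psi$ sends $a$ to $1-a$.

{\sl Sufficiency.} Let $a=h=1$ and $\kappa=\frac12$. For any constant spinor $\zeta\ne0$, put
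\begin{equation}
\label{eq:gold}
\psi_L=(\dot X-iX\,\sigma\cdot{\bf Y})\zeta,\qquad \psi_R=\Big(\sigma\cdot\dot{\bf Y}-\frac i2X^2\Big)\zeta .
\end{equation}
This is the usual supersymmetry variation of the fermions. For any $\kappa$, eqs.~(\ref{eq:bos}) give
\begin{equation}
\label{eq:id}
i\dot\psi_L-\sigma\cdot{\bf Y}\psi_L=X(\sigma\cdot\dot{\bf Y}-i\kappa X^2)\zeta,\qquad i\dot\psi_R=X\psi_L .
\end{equation}
For $\kappa=\frac12$ this is the Dirac equation. A nonzero real combination of $1$ and the $i\sigma_k$ is invertible, so $\psi$ determines $\dot X$ and $\dot{\bf Y}$. It therefore has exactly the same least period as the wave.

{\sl The charges and the Yukawa coupling.} The eigenvalues of $K$ are $\pm a$ and $\pm(1-a)$, and $M$ joins eigenvalues that differ by $\pm(2a-1)$. If $a\notin\{0,1\}$ the block (\ref{eq:block}) is inert, and the property fails by Lemma~\ref{lem4}. So we may take $a=1$. For $h=0$ we have a trivial block and an inert one. For $h>0$ we have a resonant block of strength $h$. By Lemma~\ref{lem4}, the property forces $h=1$.

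{\sl The quartic coupling.} Let $a=h=1$ and $\delta=\kappa-\frac12\ne0$. We show that the wave (\ref{eq:circ}) with $\Omega=1/N$, which has period $2\pi N$, carries no nonzero spinor of that period for any large integer $N$.

Put $S=(1-\sigma_3)/2$ and $\psi=e^{i\vartheta S}e^{-iEt}v$, with $v$ of period $2\pi$. The Dirac equation becomes $\mathcal Fv=Ev$ for the self-adjoint operator
\begin{gather*}
\mathcal F=RK+X\tau_1+\dot\vartheta S-i\frac d{dt}=\mathcal F_0+\Omega\mathcal F_1+O(\Omega^2),\\
\mathcal F_0=K-i\frac d{dt},\qquad \mathcal F_1=\sqrt2\,\tau_1\cos t+S .
\end{gather*}
The remainder is a bounded operator, and the scalar product is the mean over $2\pi$. The multiplier of $\psi$ over the period of the wave is $e^{-2\pi iNE}$.

The spectrum of $\mathcal F_0$ is $\mathbb Z$. Its kernel consists of the functions $(e^{-it\sigma_1}\zeta_1,\zeta_2)$, and the projection of $\mathcal F_1$ on the kernel acts on $(\zeta_1,\zeta_2)$ as
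\[
\begin{pmatrix}1/2&1/\sqrt2\\1/\sqrt2&S\end{pmatrix}.
\]
This matrix has eigenvalues $0,1,\frac32,-\frac12$. So $\mathcal F$ has four simple eigenvalues near zero, equal to these numbers times $\Omega$ up to $O(\Omega^2)$. They give all four multipliers. Two tend to $-1$ and two tend to $1$. The map $\psi\to\sigma_2\tau_3\psi^*$ preserves the Dirac equation, so the set of multipliers is closed under conjugation. It is therefore enough to prove that the eigenvalue $E_0=O(\Omega^2)$ is not zero. In that case its multiplier is not real, and the other multiplier near $1$ is its conjugate.

Take a unit spinor with $\sigma_3\zeta=\zeta$. Add the constant $-\frac{3i}{2}\delta\Omega^2\zeta$ to $\psi_R$ in eq.~(\ref{eq:gold}) and multiply by $e^{-i\vartheta S}$. This gives the periodic trial function
\[
v=\Big((\dot X-iXR\sigma_1)\zeta,\ \big(\dot R\sigma_1+R\dot\vartheta\sigma_2-\tfrac i2X^2-\tfrac{3i}2\delta\Omega^2\big)\zeta\Big),\qquad \|v\|^2=3\Omega^2+O(\Omega^4).
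\]
By eq.~(\ref{eq:id}) we have exactly
\[
\rho:=\mathcal Fv=\big(i\delta X(X^2-\tfrac32\Omega^2)\zeta,\ 0\big).
\]
Moreover $\langle v,\rho\rangle=0$, because $\zeta^\dagger\sigma_1\zeta=0$ and the remaining integrand is a total derivative. The added constant cancels the leading first harmonic of $\rho$, so that
\[
\rho=\rho_0+O(\Omega^5),\qquad \rho_0=\Big(\frac{i\delta\Omega^3}{\sqrt2}\cos3t\ \zeta,\ 0\Big).
\]
Inverting $\mathcal F_0$ on the complement of its kernel, we get
\[
y:=\mathcal F_0^{-1}\rho_0=\Big(\frac{i\delta\Omega^3}{16\sqrt2}\sum_{m=\pm3}e^{imt}(m-\sigma_1)\zeta,\ 0\Big),
\]
and hence
\[
\langle y,\rho_0\rangle=0,\qquad \langle y,\mathcal F_1y\rangle=\langle y,Sy\rangle=\frac{\delta^2\Omega^6}{256}.
\]
The function $\mathcal F_1y$ has only the harmonics $\pm2,\pm3,\pm4$, so it is orthogonal to $\ker\mathcal F_0$. Put $z=y-\Omega\mathcal F_0^{-1}\mathcal F_1y$. Then $z=O(\Omega^3)$ and $\mathcal Fz=\rho+O(\Omega^5)$, which gives
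\[
\langle v-z,\mathcal F(v-z)\rangle=-\langle z,\rho_0\rangle+O(\Omega^8)=\frac{\delta^2\Omega^7}{256}+O(\Omega^8).
\]

We conclude with the standard estimate for a Rayleigh quotient \cite{kato}. The unit vector $f=(v-z)/\|v-z\|$ has $\|\mathcal Ff\|=O(\Omega^4)$. All eigenvalues other than $E_0$ have modulus at least $\Omega/4$. So the part of $f$ orthogonal to the eigenvector of $E_0$ is $O(\Omega^3)$, and it contributes $O(\Omega^7)$ to $\langle f,\mathcal Ff\rangle$. Therefore
\begin{equation}
\label{eq:E}
E_0=\frac{\delta^2}{768}\,\Omega^5+O(\Omega^6).
\end{equation}
This is not zero for small $\Omega$, and the theorem follows.
\end{proof}

In particular, the values $e^2=3\lambda$, $g^2=\lambda/2$ fail for every choice of charges.

The theorem also covers two left-handed spinors with arbitrary charges $a_1e,a_2e$ and all gauge invariant Yukawa terms. Adjoining the conjugate spinors gives eq.~(\ref{eq:fer}) with $Q={\rm diag}(a_1,a_2,a_1,a_2)$. A Yukawa term joins $a_i$ to $a_j$ only if $|a_i+a_j|=1$, and it enters $M_1$ only if also $|a_i-a_j|=1$. So all blocks are trivial or inert, unless the charges are $0$ and $\pm e$. That case is the model (\ref{eq:L}), up to conjugation of $\phi$.

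The same waves decide the question in larger models.

\begin{theorem}
\label{teo2}
Each of the following models has the equal mass property if and only if its couplings have the stated values, which are those of $\mathcal N=1$ supersymmetry.

(a) Electrodynamics with $N_f$ scalars and $N_f$ left-handed spinors of charge $e$, one neutral $\psi_R$, any gauge invariant homogeneous quartic potential $V$, and the Yukawa term $\bar\psi_L\Gamma\phi\,\psi_R+{\rm h.c.}$ with any matrix $\Gamma$. The values are $V=\frac{e^2}{2}|\phi|^4$ and $\Gamma^\dagger\Gamma=2e^2$.

(b) Any compact simple gauge group with coupling $e$, with $\phi$ and $\psi_L$ in the same nontrivial representation and $\psi_R$ in the adjoint. The potential is $\frac\lambda2\sum_A(\phi^\dagger T^A\phi)^2$ and the Yukawa term is $g\bar\psi_LT^A\phi\,\psi_R^A+{\rm h.c.}$ The values are $\lambda=e^2$ and $g^2=2e^2$.

(c) A complex scalar with potential $\frac\lambda2|\phi|^4$, $\lambda>0$, and a Majorana spinor with Yukawa term $\frac g2\phi\bar\psi_L\psi_R+{\rm h.c.}$, without gauge field. The value is $g^2=2\lambda$, which gives the Wess-Zumino model.
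\end{theorem}

\begin{proof}
At the stated values the actions are supersymmetric \cite{mar}, in case (a) after a unitary rotation of $\psi_L$. The supersymmetry variation of the spinors on a wave then solves the Dirac equation. It is a polynomial in the bosonic fields and their derivatives, so it is periodic. The variations for all values of the constant parameter determine $D_\mu\phi$ and $F_{\mu\nu}$. If they were all constant, $\dot\phi$ and $\dot A_i$ would be constant, and hence zero by periodicity. This proves sufficiency.

For necessity, note that the proof of Theorem~\ref{teo1} survives if we repeat the block (\ref{eq:block}) and add trivial and inert blocks. This is clear where Lemma~\ref{lem4} was used. The last step holds for all large $N$, and the monodromy of the inert blocks tends to $-1$ along a subsequence, as in the proof of that lemma.

(a) Let $v$ be a critical point of $V$ on the unit sphere. The ansatz $\phi=Xv/(\sqrt2e)$ gives eqs.~(\ref{eq:bos}) with $\kappa=V(v)/e^2$. The spinor $\psi_R$ and the component of $\psi_L$ along $\Gamma v$ form the block (\ref{eq:block}) with $a=1$ and $g=|\Gamma v|$. If $\Gamma v=0$, any component will do. The other components are inert. So $V(v)=e^2/2$ and $|\Gamma v|^2=2e^2$. Applied to a maximum and a minimum, this shows that $V$ is constant on the sphere. Then every $v$ is critical, and $\Gamma^\dagger\Gamma=2e^2$.

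(b) Let $v$ be a unit highest weight vector, of weight $\Lambda\ne0$. Choose the orthonormal generators so that $T^1$ is the Cartan generator along $\Lambda$. Then $T^1v=|\Lambda|v$ and $v^\dagger T^Av=|\Lambda|\delta^{A1}$. Put
\[
\phi=\frac{Xv}{\sqrt2e|\Lambda|},\qquad A_i=\frac{Y_iT^1}{e|\Lambda|}.
\]
The charge density vanishes, the current is along $T^1$, and the force on $\phi$ is along $v$. So the bosonic equations reduce to eqs.~(\ref{eq:bos}) with $\kappa=\lambda/2e^2$.

The components of $\psi_L$ along $v$ and of $\psi_R$ along $T^1$ form the block (\ref{eq:block}) with $a=1$ and $h=|g|/(\sqrt2e)$. In a Cartan-Weyl basis, the only other generators that do not annihilate $v$ are the $E_{-\beta}$, for positive roots $\beta$ with $\Lambda\cdot\beta>0$. The vectors $E_{-\beta}v$ are mutually orthogonal and have squared norm $\Lambda\cdot\beta$. Each pair $(E_{-\beta}v,E_{-\beta})$ gives a block of the form (\ref{eq:block}), with $1-a=\Lambda\cdot\beta/|\Lambda|^2>0$ and with $h$ replaced by $h\sqrt{1-a}$. This block is inert unless $a=0$, when it is a copy of the first one. The remaining spinors have $M=0$ and are trivial or inert. Hence $h=1$ and $\kappa=\frac12$.

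(c) Here $Z=\sqrt\lambda\,\phi$ solves eq.~(\ref{eq:Z}) with $n=2$. The Dirac equation is $i\dot\psi_L=g\phi\psi_R$, $i\dot\psi_R=g\phi^*\psi_L$. For $g=0$ all its solutions are constant. Otherwise each component of $\psi_L$ solves eq.~(\ref{eq:eta}) with $b=-1$ and $c=g^2/\lambda$. Lemma~\ref{lem3} forces $\alpha=2$, that is, $c=2$.
\end{proof}

\section{Yang-Mills theory and the standard model\label{sec3}}

In a non-abelian theory a component of the gauge field can play the role of $X$. This gives a condition on the fermions that does not depend on the scalar sector.

\begin{theorem}
\label{teo3}
Consider a massless gauge theory with compact group $G$, left-handed spinors in a representation $\mathcal R$, and any scalars with quartic and Yukawa couplings. If it has the equal mass property, then for every root $\beta$ the representation $\mathcal R$ contains a triplet of the subalgebra $su(2)_\beta$ with weights $\beta,0,-\beta$.

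Without scalars, the $SU(2)$ theory has the property if and only if $\mathcal R$ contains the adjoint. Without scalars, for any simple $G$ and $\dim\mathcal R\le\dim G$, the theory has the property if and only if it is $\mathcal N=1$ supersymmetric Yang-Mills theory.
\end{theorem}

\begin{proof}
Set the scalars to zero and absorb the gauge couplings in $A$. Let $T_1,T_2,T_3$ be the standard generators of $su(2)_\beta$, and let $C$ be a Cartan generator with $\beta(C)=0$. Take
\[
A_1=Y_1T_3,\qquad A_2=Y_2T_3,\qquad A_3=XT_1+sC,
\]
with $s$ constant. Gauss's law $\sum_i[A_i,\dot A_i]=0$ holds. The equations $\ddot A_i=-\sum_j[A_j,[A_j,A_i]]$ become eqs.~(\ref{eq:bos}) with $\kappa=0$.

Decompose $\mathcal R$ into multiplets of spin $j$ on which $\ker\beta$ acts by a linear form $\nu$. Choose $C$ so that $\nu(C)\ne0$ whenever $\nu\ne0$. On each multiplet the Weyl equation is
\[
i\dot\psi=\big(\sigma\cdot{\bf Y}\,T_3+X\sigma_3T_1+s\,\nu(C)\sigma_3\big)\psi .
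\]

For $\nu=0$ this is eq.~(\ref{eq:fer}) with $Q=T_3$ and $M=\sigma_3T_1$. The matrix $M$ reverses $\sigma_1$ and joins $T_3=m$ to $m\pm1$. It changes $K$ by $|2m\pm1|$ in absolute value, and this equals $1$ only if one of the two states has $T_3=0$. So the block is trivial for $j=0$ and inert for half-odd $j$. For integer $j\ge1$ it is resonant, with $e_0$ the state $T_3=0$ and
\[
h^2=|T_1e_0|^2=j(j+1)/2 .
\]
Suppose that no multiplet has $j=1$ and $\nu=0$. Lemma~\ref{lem4} gives a wave, of some period $P$, on which all $P$-periodic solutions with $\nu=0$ are constant.

Fix this wave and consider a multiplet with $\nu\ne0$. Averaging as in Lemma~\ref{lem1} shows that, as $s\to\infty$, its monodromy is
\[
U(s)=e^{-is\nu(C)P\sigma_3}\big(W+O(1/s)\big),
\]
where $W$ is unitary, commutes with $\sigma_3$ and does not depend on $s$. Every eigenvalue of the leading term rotates uniformly with $s$. So the analytic function $\det(1-U(s))$ is not identically zero, and its zeros are isolated. Choose $s$ outside the zeros for all such multiplets. The equal mass property fails on the resulting wave. Thus there must be a multiplet with $j=1$ and $\nu=0$, and its weights are $\beta,0,-\beta$.

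Without scalars, an adjoint spinor has the solutions $\sigma^{\mu\nu}F_{\mu\nu}\zeta$ given by supersymmetry \cite{zum,mar}. As in Theorem~\ref{teo2}, these are periodic and not all constant. This settles $SU(2)$ and gives sufficiency for every simple $G$.

Conversely, let $G$ be simple. By the first part, the highest root is a weight of some irreducible component of $\mathcal R$. The weights of that component form a saturated set, so they include all roots and zero (\cite{hum}, \S\S13.4, 21.3). If its highest weight is not the highest root, it is longer than every root. Its Weyl orbit spans the weight space and sums to zero, so it supplies at least ${\rm rank}\,G+1$ further weights. The dimension then exceeds $\dim G$. Hence $\dim\mathcal R\le\dim G$ forces $\mathcal R$ to be the adjoint.
\end{proof}

Apply the theorem to $SU(3)\times SU(2)\times U(1)$. The root of $SU(2)$ requires a weak triplet of fermions with zero hypercharge. The roots of $SU(3)$ require fermions with zero hypercharge in a color multiplet of dimension at least eight. The standard model has neither. So, with the Higgs mass term removed, it fails the equal mass property for all values of its couplings, and no enlargement of the scalar sector can repair this. The smallest multiplets that meet the two requirements are the wino and the gluino. For a general theory we have proved only that these conditions are necessary.

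\section{Conclusions\label{sec4}}

The link between mass generation and supersymmetry proposed in \cite{fra2} becomes an exact equivalence once it is required of all massive waves. Strong coupling is not needed. In electrodynamics, circular waves fix the charges, eccentric waves complete the determination of the Yukawa coupling, and the shift (\ref{eq:E}) fixes the quartic coupling. The same method characterizes supersymmetric couplings for many flavors, for every simple gauge group and for the Wess-Zumino model.

These results are classical. The equal mass property is a condition on a theory and is not required for its consistency, so it does not by itself show that the Higgs particle has a superpartner. We have not addressed the stability of the waves, and the chiral models would in general need further matter to cancel their anomalies. It remains open whether the bound on $\dim\mathcal R$ in Theorem~\ref{teo3} can be dropped for groups of higher rank, with the conclusion that $\mathcal R$ contains the adjoint.

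\begin{thebibliography}{99}

\bibitem{higgs} F.~Englert and R.~Brout, Phys. Rev. Lett. {\bf 13}, 321 (1964); P.~W.~Higgs, {\sl ibid.} {\bf 13}, 508 (1964); G.~S.~Guralnik, C.~R.~Hagen and T.~W.~B.~Kibble, {\sl ibid.} {\bf 13}, 585 (1964).

\bibitem{bms} G.~Z.~Baseyan, S.~G.~Matinyan and G.~K.~Savvidy, JETP Lett. {\bf 29}, 587 (1979).

\bibitem{fra1} M.~Frasca, {\sl Exact solutions of classical scalar field equations}, arXiv:0907.4053.

\bibitem{fra2} M.~Frasca, {\sl Mass generation and supersymmetry}, arXiv:1007.5275.

\bibitem{fra3} M.~Frasca, {\sl Classical solutions of a massless Wess-Zumino model}, arXiv:1212.1822.

\bibitem{gkls} P.~B.~Greene, L.~Kofman, A.~Linde and A.~A.~Starobinsky, Phys. Rev. D {\bf 56}, 6175 (1997).

\bibitem{gk} P.~B.~Greene and L.~Kofman, Phys. Lett. B {\bf 448}, 6 (1999).

\bibitem{blot} G.~Biondini, X.-D.~Luo, J.~Oregero and A.~Tovbis, {\sl Elliptic finite-band potentials of a non-self-adjoint Dirac operator}, arXiv:2210.07303.

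\bibitem{ki} Y.~Kitadono and T.~Inagaki, {\sl Instability diagram of the massive gauge quantum fields around the nonlinear massive classical wave solution}, arXiv:2608.19855.

\bibitem{khan} I.~Khan, S.~Capozziello, G.~Mustafa, N.~Ullah and F.~Atamurotov, {\sl Parametric resonance of Higgsed vector dark matter: inflationary initial conditions and sourced displacements}, arXiv:2607.05309.

\bibitem{zum} B.~Zumino, Phys. Lett. B {\bf 69}, 369 (1977).

\bibitem{hm} R.~Heumann and N.~S.~Manton, {\sl Classical supersymmetric mechanics}, arXiv:hep-th/0001155.

\bibitem{ber} J.~Bertrand, C. R. Acad. Sci. Paris {\bf 77}, 849 (1873).

\bibitem{arn} V.~I.~Arnold, {\sl Mathematical Methods of Classical Mechanics}, 2nd ed. (Springer, New York, 1989).

\bibitem{sim} B.~Simon, Ann. Phys. (N.Y.) {\bf 146}, 209 (1983).

\bibitem{smi} A.~V.~Smilga, Nucl. Phys. B {\bf 291}, 241 (1987).

\bibitem{jar} V.~Jarn\'\i k, Math. Z. {\bf 24}, 500 (1926).

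\bibitem{mar} S.~P.~Martin, {\sl A supersymmetry primer}, arXiv:hep-ph/9709356, sec.~3.

\bibitem{kato} T.~Kato, J. Phys. Soc. Jpn. {\bf 4}, 334 (1949).

\bibitem{hum} J.~E.~Humphreys, {\sl Introduction to Lie Algebras and Representation Theory} (Springer, New York, 1972).

\end{thebibliography}

\end{document}
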